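# Five new families of Fano fourfolds with Picard number at least seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be the Fano model of the blow-up of $\mathbb P^4$ at six or seven general points. We prove that the blow-up of $W$ along a general cubic scroll through the points is Fano, answering a question of Casagrande and Secci. The same holds for cones over twisted cubics. It also holds for suitable nodal sextic K3 surfaces, a case that had been asserted not to occur. Together with two further blow-downs, this gives five new families of Fano fourfolds that are not products, with Picard numbers $7,8,8,9,9$.

## 1. Introduction

We work over $\mathbb C$, and Fano varieties are smooth. Casagrande proved that a Fano fourfold with Picard number $\rho>9$ is a product of surfaces [C25, Theorem 1.1]. The classification for $7\le\rho\le 9$ is open. To my knowledge, ten families other than products were known in this range. The table lists their degrees $K^4$.

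| Construction | $\rho=7$ | $\rho=8$ | $\rho=9$ |
|---|---|---|---|
| Fano model of $\mathbb P^4$ blown up at points [Mu, CCF] | 154 | 80 | 13 |
| Two families of Casagrande and Secci [CS] | 121, 66 | | |
| Cubic fourfold blown up along planes (Secci [S]) | 27 | 12 | 3 |
| Quadric fourfold blown up along planes (Masamura [Ma]) | 122 | 78 | |

### The problem

Let $W$ be the Fano model of the blow-up of $\mathbb P^4$ at general points $p_1,\dots,p_k$. For a surface $A\subset\mathbb P^4$ through these points, let $S\subset W$ be its transform, and set
$$X=\operatorname{Bl}_SW.$$

Casagrande and Secci studied non-product Fano fourfolds with $\rho\ge7$ that have a special rational contraction of relative Picard number two onto a threefold. They found that these have the form above, with $k\in\{5,6,7\}$. Moreover $A$ is a cubic scroll, a cone over a twisted cubic, or a sextic K3 surface with double points at the $p_i$ [CS, Theorem 1.11].

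Which of these candidates are Fano? They settled the scroll and the sextic for $k=5$. The scroll with $k=6,7$ is their Question 7.6, and they also left the cone open. The scroll and the cone with $k=7$ form case (iii) of Casagrande's theorem on $\rho=9$ [C25, Theorem 1.4], whose existence is stated there to be unknown. For the sextic, [CS] asserts that $k=6,7$ do not occur.

### Results

All the candidates occur.

**Theorem A.** *Let $k\in\{6,7\}$, and let $(A;p_1,\dots,p_k)$ be a general configuration of one of the following types.*

* *(a) $A$ is a smooth cubic scroll and $p_i\in A$.*
* *(b) $A$ is a cone over a twisted cubic and $p_i\in A$.*
* *(c) $A=\{q=c=0\}$, where $\{x_0q+c=0\}\subset\mathbb P^5$ is a general cubic singular at general points $P_0=(1:0:\dots:0),P_1,\dots,P_k$. Here $q,c$ are forms in $x_1,\dots,x_5$, and $p_i$ is the projection of $P_i$ from $P_0$.*

*Then $X=\operatorname{Bl}_SW$ is a Fano fourfold with $\rho=k+2$. In case (c), $A$ is a sextic K3 surface whose singularities are nodes at $p_1,\dots,p_k$.*

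**Theorem B.** *Let $X$ be of type (a) with $k=7$. There are Fano fourfolds $X',X''$ and morphisms $X\to X'\to X''$ that are blow-ups of smooth del Pezzo surfaces of degrees $2$ and $3$ respectively.*

**Theorem C.** *The invariants are as follows.*

| Fourfold | $\rho$ | $K^4$ | $h^0(-K)$ | $b_4$ | $h^{3,1}$ |
|---|---|---|---|---|---|
| (a), $k=7$ | 9 | 37 | 12 | 39 | 0 |
| (c), $k=7$ | 9 | 16 | 7 | 52 | 1 |
| (c), $k=6$ | 8 | 40 | 13 | 44 | 1 |
| $X'$ | 8 | 64 | 18 | 31 | 0 |
| $X''$ | 7 | 97 | 25 | 24 | 0 |
| (a), $k=6$ | 8 | 78 | 21 | 30 | 0 |

*None of these is a product of surfaces. The first five lie in distinct deformation families, all different from the ten families above.*

The number of known families thus rises from ten to at least fifteen, and for $\rho=9$ from two to at least four. I do not count the last row as new, because it has the same $\rho$ and $K^4$ as one of Masamura's families. I also do not count type (b) separately, because cones are specializations of scrolls.

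Theorem A(c) shows that the clause "and $\rho_X=7$" in [CS, Theorem 1.11(ii)], repeated in [C25, Theorem 1.5], must be removed. Section 7 discusses this and gives an independent check. Our proofs do not use the classification theorems of [CS] or [C25], and I do not claim that the list of families is now complete.

### Method

We adapt an argument from Casagrande's paper on Lefschetz defect two [C26] to fourfolds outside its scope.

It is her proof of ampleness in [C26, §6]. One writes $-K_X$ as a pullback plus an effective divisor, and checks positivity on the support of that divisor. In our case the pulled-back class is not ample. We compensate by adding up its Cremona transforms. The Cremona action is classical [DO, Mu], and Secci [S] uses a related action for cubic fourfolds.

Theorem B has a parallel in [C26, Theorem 1.4], where the contractions of the generic fibre of a del Pezzo fibration extend to the total space.

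## 2. An ampleness criterion

### The Fano model

We recall standard facts; see [CS, Example 7.2 and Table 7.1] and [CCF].

Let $\widetilde W$ be the blow-up of $\mathbb P^4$ at $k\in\{6,7\}$ general points. Write $H$ for the hyperplane class and $D_1,\dots,D_k$ for the exceptional divisors. The *flipping curves* are the transforms $\ell_{ij}$ of the lines $p_ip_j$ and, when $k=7$, the transform of the rational normal quartic $\Gamma$ through the seven points. They are pairwise disjoint and have normal bundle $\mathcal O(-1)^3$.

Let $a\colon\widehat W\to\widetilde W$ be their blow-up, with total exceptional divisor $F$. Each component $\mathbb P^1\times\mathbb P^2$ of $F$ can be contracted onto $\mathbb P^2$. This gives $b\colon\widehat W\to W$, where $W$ is Fano and
$$b^*(-K_W)=a^*(-K_{\widetilde W})-F.\tag{1}$$
We call the components of $b(F)$ the *flipped planes*. On each of them $-K_W$ restricts to $\mathcal O(1)$. We have
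$$(K_W^4,\ h^0(-K_W),\ b_4(W))=\begin{cases}(154,36,22)&k=6,\\(80,21,30)&k=7.\end{cases}\tag{2}$$

We keep the names $H,D_i$ for transforms on $W$ and their pullbacks to $X$. We write $(d;m_1,\dots,m_k)$ for $dH-\sum m_iD_i$, so $-K_W=(5;3^k)$.

The standard Cremona transformation centred at $p_1,\dots,p_5$ produces a new set of $k$ points, with Fano model $W^\sharp$. It lifts to an isomorphism in codimension one between the two blow-ups of $\mathbb P^4$. On classes it adds
$$3d-(m_1+\dots+m_5)$$
to each of $d,m_1,\dots,m_5$ [DO]. A Fano variety is the Proj of its anticanonical ring, so the induced map $W\dashrightarrow W^\sharp$ is an isomorphism.

### The criterion

Consider an irreducible family of configurations $(A;p_1,\dots,p_k)$, with $A$ an irreducible nondegenerate surface, which dominates the space of $k$-tuples of points. Call it *Cremona-stable* if permutations of the points and the standard Cremona transformation send general members to general members, up to projective equivalence.

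Let $\widetilde A\subset\widetilde W$ and $S\subset W$ be the transforms of $A$. Let $\sigma\colon X\to W$ be the blow-up of $S$, and define $E$ by $\mathcal I_S\cdot\mathcal O_X=\mathcal O_X(-E)$. Put
$$G=2H-\sum D_i-E.$$

**Proposition 2.1.** *Suppose that a general member of a Cremona-stable family satisfies:*

* *(H1) $X$ is smooth and $K_X=\sigma^*K_W+E$.*
* *(H2) $|G|\neq\emptyset$, and every irreducible curve $C\subset X$ with $G\cdot C<0$ has $-K_X\cdot C>0$.*

*Then $X$ is Fano for a general member.*

*Proof.* Let $N=(3;2^k)$. By (H1),
$$-K_X=G+\sigma^*N.$$
We first find classes $N_1,\dots,N_t$ in the orbit of $N$, under Cremona transformations and permutations, whose sum is ample.

For $k=6$, the orbit contains the six permutations of $(2;1^5,2)$. Together with $N$, they add up to $(15;9^6)=-3K_W$.

For $k=7$, one Cremona transformation gives $(2;1^5,2,2)$. A second one, centred at $p_3,\dots,p_7$, gives a permutation of $(1;1^4,0^3)$. Now
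$$\begin{aligned}-K_W={}&(2;1,1,1,1,1,2,2)+(1;1,1,1,1,0,0,0)\\&+(1;1,1,0,0,1,1,0)+(1;0,0,1,1,1,0,1).\end{aligned}$$

Each $N_j$ is the pullback of the class $N$ under an isomorphism from $W$ to the Fano model of another general configuration. This isomorphism matches the two surfaces $S$, so it lifts to the blow-ups. Hence
$$-K_X=G_j+\sigma^*N_j\qquad(j=1,\dots,t),$$
where each $G_j$ has the properties in (H2).

Let $C\subset X$ be an irreducible curve. If $\sigma$ contracts $C$, then $-K_X\cdot C=-E\cdot C>0$. Otherwise $\sigma^*N_j\cdot C>0$ for some $j$, because $\sum N_j$ is ample. If $G_j\cdot C\ge0$, then $-K_X\cdot C>0$. If $G_j\cdot C<0$, the same holds by (H2). Thus $-K_X$ is positive on every curve.

It is also big, since $-tK_X=\sum G_j+\sigma^*\sum N_j$. By the base-point-free theorem [KM, Theorem 3.3], $-K_X$ is semiample. Being positive on every curve, it is ample. ∎

## 3. Scrolls and cones: proof of Theorem A(a),(b)

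In suitable coordinates, the ideal of $A$ is generated by the $2\times2$ minors of
$$M(x)=\begin{pmatrix}x_0&x_1&x_3\\x_1&x_2&x_4\end{pmatrix}\quad\text{or}\quad M(x)=\begin{pmatrix}x_0&x_1&x_2\\x_1&x_2&x_3\end{pmatrix}.$$
In each case the configurations form an irreducible family, and the $p_i$ are general points of $A$.

Both families dominate the space of $k$-tuples. Indeed, $k\le7$ general points lie on a rational normal quartic. This curve lies on a smooth cubic scroll, and also on a cubic cone with vertex at a further point of the curve.

**Cremona stability.** Take $p_1,\dots,p_5$ as coordinate points. Each $M(p_i)$ has rank one, so in these coordinates
$$M(x)=\sum_{i=1}^5x_i\,u_iv_i^{T},\qquad u_i\in\mathbb C^2,\quad v_i\in\mathbb C^3.$$
The $u_i$ span $\mathbb C^2$ and the $v_i$ span $\mathbb C^3$. So
$$U=\{(\alpha(u_i))_i:\alpha\in(\mathbb C^2)^*\},\qquad U'=\Big\{(b_i)_i:\sum b_iv_i=0\Big\}$$
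are two-dimensional subspaces of $\mathbb C^5$. Conversely, any pair $(U,U')$ determines such a matrix up to row and column operations.

A point $x$ of the torus lies on $A$ exactly when $xU\cap U'\ne0$, with coordinatewise multiplication. The Cremona map $x\mapsto x^{-1}$ therefore interchanges $U$ and $U'$.

Smooth scrolls correspond to a nonempty open set of pairs $(U,U')$. For a general configuration on a cone, the vertex $w$ lies in the torus, because any four points of a twisted cubic are independent. The equation $M(w)=0$ says that $U'=wU$. So cones correspond to a nonempty open set of pairs $(U,w)$, and the interchange acts by $(U,w)\mapsto(wU,w^{-1})$.

Now add the remaining points of $A$ to the parameters. In both cases the Cremona map becomes a birational involution of an irreducible parameter space. Stability under permutations is clear.

**Condition (H1).** Let
$$P=\{(x,y)\in\mathbb P^4\times\mathbb P^2:M(x)y=0\}.$$
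For every $y$, the two entries of $M(x)y$ are independent linear forms. So $P$ is a $\mathbb P^2$-bundle over $\mathbb P^2$. Outside $A$, the point $y$ is given by the three minors of $M(x)$. Hence $P=\operatorname{Bl}_A\mathbb P^4$, and this blow-up is smooth even for the cone. The fibre over the vertex has dimension two, so there is only one exceptional divisor.

Since $A$ is smooth at the $p_i$, the three minors generate $\mathcal I_{\widetilde A}(2H-\sum D_i)$. Thus $G$ is base-point-free on the smooth fourfold $\widetilde X=\operatorname{Bl}_{\widetilde A}\widetilde W$. Each fibre of the associated map to $\mathbb P^2$ maps into a plane of $\mathbb P^4$.

The lines $p_ip_j$ do not lie on $A$. Neither does $\Gamma$. Indeed, rational normal quartics on $A$ have class $2l$ or $3l-2e$ on $\mathbb F_1$, and class $C_0+4f$ on the resolution $\mathbb F_3$ of the cone. These systems have dimension at most $6$, so no member passes through seven general points.

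On $\widetilde X$, the transform of $\ell_{ij}$ has $G$-degree $-E\cdot\ell_{ij}\geq 0$, so it misses $E$. The transform of $\Gamma$ has $G$-degree $1-E\cdot\Gamma$. This is positive because $\Gamma$ is not a plane curve, so it too misses $E$. Hence $\widetilde A$ is disjoint from all flipping curves, and (H1) follows.

**Condition (H2).** On $X$, the base locus of $|G|$ is contained in the flipped planes. These are disjoint from $E$, so $-K_X$ restricts to $\mathcal O(1)$ on them. This gives (H2), and Proposition 2.1 applies. ∎

## 4. Sextic K3 surfaces: proof of Theorem A(c)

Let $V_k$ be the space of cubic forms on $\mathbb P^5$ singular at $P_0,\dots,P_k$. Write its elements as $f=x_0q+c$, and put $Q=\{q=0\}\subset\mathbb P^4$.

When $k=7$, let $R$ be the rational normal quintic through $P_0,\dots,P_7$. Projection from $P_0$ maps $R$ isomorphically onto $\Gamma$. Let $p_8\in\Gamma$ be the image of $P_0$. Set
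$$\Pi=\{p_1,\dots,p_8\}\ \text{ if }k=7,\qquad \Pi=\{p_1,\dots,p_6\}\ \text{ if }k=6.$$
In both cases $\Pi$ is in linearly general position. Recall that a rational normal curve in $\mathbb P^n$ has normal bundle $\mathcal O_{\mathbb P^1}(n+2)^{n-1}$.

**Lemma 4.1.** *For general $f\in V_k$, the quadric $Q$ is smooth, contains $\Pi$, and contains no line joining two points of $\Pi$. If $k=7$, then $Q$ meets $\Gamma$ transversally, exactly in $\Pi$, and $c(p_8)\ne0$.*

*Proof.* Let $k=7$. Since $q=\partial f/\partial x_0$, it vanishes at $p_1,\dots,p_7$. The form $f$ vanishes on $R$, because $2\cdot8>15$. Parametrize $R$ near $P_0$ as $(1:t\gamma(t))$, where $\gamma(0)$ represents $p_8$. Then
$$q(\gamma(t))=-t\,c(\gamma(t)).\tag{3}$$
In particular $q(p_8)=0$.

The quadrics through $\Pi$ form a seven-dimensional vector space and have no other common zero [H, Lecture 1]. The kernel of $f\mapsto q$ consists of the cubics in $\mathbb P^4$ singular at $p_1,\dots,p_7$. Such a cubic contains $\Gamma$, as $14>12$. Its differential is a section of $N_\Gamma^*(3)=\mathcal O(6)^3$ with seven zeros. So it is singular along $\Gamma$ and contains every secant line. It is therefore the secant cubic of $\Gamma$, and the kernel has dimension one.

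Since $\dim V_7\ge56-48=8$, every quadric through $\Pi$ occurs as $q$.

A general such quadric is smooth outside $\Pi$ by Bertini's theorem. It is smooth along $\Pi$, since a union of two hyperplanes through complementary quadruples is smooth there. It contains neither $\Gamma$ nor any of the finitely many lines in question. Its eight intersections with $\Gamma$ are thus simple, and (3) gives $c(p_8)\ne0$.

For $k=6$ the conditions are open, and they hold for a general element of $V_7\subset V_6$. ∎

**Lemma 4.2.** *For general $f\in V_k$, the cubic $Z=\{f=0\}$ has nodes at $P_0,\dots,P_k$ and is smooth elsewhere.*

*Proof.* By Lemma 4.1, $P_0$ is a node. By symmetry, so is every $P_i$.

Let $k=7$. We claim that the base locus of $V_7$ is the union of $R$ and the lines $P_iP_j$.

For an effective divisor $\xi$ on $R$, let $\langle\xi\rangle$ be its linear span. Divisors of degree at most six on $R$ are linearly independent. Hence
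$$\langle\xi\rangle\cap\langle\eta\rangle=\langle\min(\xi,\eta)\rangle\quad\text{whenever }\deg\max(\xi,\eta)\le6.\tag{4}$$
The following cubics belong to $V_7$.

* For each $i$, the cone $\bigcup_{\deg\xi=2}\langle P_i+\xi\rangle$ over the secant cubic of the projection of $R$ from $P_i$.
* For each partition $\{0,\dots,7\}=I\sqcup J$ with $|I|=5$, the union of the hyperplane $\langle P_I\rangle$ and the quadric cone $Q_J=\bigcup_{t\in R}\langle P_J+t\rangle$. Here $P_I=\sum_{i\in I}P_i$.

Suppose that $z$ is a base point lying neither on $R$ nor on a line $P_iP_j$. Then $z\in\langle P_i+\xi_i\rangle$ for every $i$, with $\deg\xi_i=2$. These eight divisors of degree three cannot all coincide. By (4), $z\in\langle\xi\rangle$ for some $\xi$ of degree two.

The support of $\xi$ contains at most one of the $P_i$. If it contains $P_i$, choose $I\ni i$; then $z\notin\langle P_I\rangle$ by (4). If it contains none, choose any $I$ with $z\notin\langle P_I\rangle$. In both cases $\xi$ is disjoint from $P_J$, so (4) gives $z\notin Q_J$. This contradiction proves the claim.

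For $k=6$, the base locus is the union of the lines $P_iP_j$ with $i,j\le6$. Indeed, any other point $z$ lies on at most one rational normal quintic through $P_0,\dots,P_6$. So $z$ is outside the base locus of $V_7$ for a general choice of $P_7$.

By Bertini's theorem, $Z$ is smooth outside the base locus. Along a line $P_iP_j$, the differential $df$ is a section of $\mathcal O(2)^4$ vanishing at $P_i$ and $P_j$. Along $R$ it is a section of $\mathcal O(8)^4$ vanishing at the eight points $P_i$. These sections are nonzero, because nodes are isolated singularities. So they have no further zeros. ∎

**The surface $A$.** Since $Q$ is smooth, a point $x\in A$ is singular exactly when $dc+\lambda\,dq=0$ at $x$ for some $\lambda$. This says that $(\lambda:x)$ is a singular point of $Z$. Thus $\operatorname{Sing}A=\{p_1,\dots,p_k\}$.

In local coordinates $(q,u)$ at $p_i$, write $c=c_0(u)+qc_1$. Then $f=(x_0+c_1)q+c_0(u)$, so $c_0$ defines a node. Hence $A$ is a normal, and therefore irreducible, complete intersection of type $(2,3)$ with $k$ nodes. Its transform $\widetilde A$ is a smooth K3 surface.

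**Cremona stability.** Take $P_0,\dots,P_5$ as coordinate points. Then $f$ is a combination of squarefree monomials, and so is
$$f^\sharp=x_0\cdots x_5\,f(1/x_0,\dots,1/x_5).$$
This cubic is singular at $P_j^{-1}$ for $j\ge6$, and $(f^\sharp)^\sharp=f$. The data $(P_6,\dots,P_k,f)$ form a vector bundle over an open set of tuples of points, and we have defined a birational involution of its total space.

Moreover $f^\sharp=x_0q^\sharp+c^\sharp$, where
$$q^\sharp=x_1\cdots x_5\,c(1/x),\qquad c^\sharp=x_1\cdots x_5\,q(1/x).$$
So $\{q^\sharp=c^\sharp=0\}$ is the Cremona transform of $A$. Stability under permutations of $p_1,\dots,p_k$ is clear.

**Condition (H1).** By Lemma 4.1, the transform of $Q$ in $\widetilde W$ misses every $\ell_{ij}$. If $k=7$, it meets the transform of $\Gamma$ only at $p_8$, transversally, and $p_8\notin A$. So the smooth surface $\widetilde A$ misses all flipping curves, and (H1) holds.

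**Condition (H2).** The transform $Q_X\subset X$ of $Q$ has class $G$. It suffices to show that $-K_X$ is positive on every curve in $Q_X$.

The transform $\widehat Q\subset\widehat W$ is the blow-up of $Q$ at $\Pi$. Write $h$ for its hyperplane class and $e_i$ for its exceptional divisors. The surface $\widetilde A$ is a Cartier divisor on $\widehat Q$, of class $3h-2\sum_{i\le k}e_i$. So $\widehat Q$ is isomorphic to its transform in $\operatorname{Bl}_{\widetilde A}\widehat W$, and it maps onto $Q_X$. By (1), the pullback of $-K_X$ to $\widehat Q$ is
$$\Big(5h-3\sum_{i\le k}e_i-F|_{\widehat Q}\Big)-\Big(3h-2\sum_{i\le k}e_i\Big)=2h-\sum_{p_i\in\Pi}e_i.$$
Here $F|_{\widehat Q}$ is $e_8$ for $k=7$ and $0$ for $k=6$.

This class is positive on curves in the $e_i$. Let $C\subset Q$ be an irreducible curve of degree $d$, with multiplicities $m_i$ at the points of $\Pi$. We must prove $\sum m_i<2d$. Let $s$ be the dimension of the span of $C$. Intersecting with hyperplanes of the span shows that any $s$ of the $m_i$ add up to at most $d$.

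* If $s=1$, then $\sum m_i\le1$ by Lemma 4.1.
* If $s=2$ or $3$, the span contains at most $s+1$ points of $\Pi$. So $\sum m_i\le(s+1)d/s<2d$.
* If $s=4$, then $\sum m_i\le|\Pi|\,d/4\le2d$.

Suppose $\sum m_i=2d$ in the last case. Then $|\Pi|=8$, and every quadric through $\Pi$ and one further point of $C$ contains $C$. So $C$ lies on six independent quadrics. A nondegenerate irreducible curve of degree at least five in $\mathbb P^4$ lies on at most five, because its general hyperplane section imposes at least five conditions on quadrics in $\mathbb P^3$. Thus $C$ is a rational normal quartic through $\Pi$, and $C=\Gamma$. But $\Gamma\not\subset Q$.

This proves (H2), and Proposition 2.1 applies. ∎

## 5. Two further contractions: proof of Theorem B

Let $X$ be of type (a) with $k=7$.

We first describe the contractions on a generic fibre. A general plane through $p_6$ and $p_7$ meets $A$ in one more point. Its transform in $X$ is obtained by blowing up these three points and contracting the line $p_6p_7$. So projection from that line has as generic fibre a del Pezzo surface of degree seven, with a chain of three $(-1)$-curves. The middle curve is cut out by $E$, and contracting it leads to $W$. We contract the other two instead (compare [C26]).

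The next lemma is in the spirit of [W, §3].

**Lemma 5.1.** *Let $V$ be a Fano fourfold and $T\subset V$ a smooth divisor with a $\mathbb P^1$-bundle structure $\pi\colon T\to B$. Suppose that $T$ has degree $-1$ on the fibres, and that $B$ is a del Pezzo surface with $\rho_B\ge3$. Then $V$ is the blow-up of a Fano fourfold $V'$ along $B$, with exceptional divisor $T$.*

*Proof.* By adjunction, $(-K_V+T)|_T=\pi^*\lambda$ for some divisor $\lambda$ on $B$. Let $C\subset B$ be a $(-1)$-curve, and let $C_0$ be a minimal section of $\pi^{-1}(C)\cong\mathbb F_n$. Then $-K_T\cdot C_0=1-n$, so
$$\lambda\cdot C=2(-K_V\cdot C_0)+n-1>0.$$
The $(-1)$-curves generate the cone of curves of $B$, so $\lambda$ is ample.

Hence $-K_V+T$ is nef, and the only curves on which it vanishes are the fibres of $\pi$. It defines an extremal contraction $\varphi\colon V\to V'$ with fibres of dimension at most one. By [W, Theorem 1.2], $V'$ is smooth and $\varphi$ is the blow-up of a smooth surface, which is $B$. Since $\varphi^*(-K_{V'})=-K_V+T$, the fourfold $V'$ is Fano. ∎

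**A $\mathbb P^1$-bundle.** Let $q_1,\dots,q_6\in\mathbb P^3$ be the projections of $p_1,\dots,p_6$ from $p_7$. Let $Y$ be the blow-up of $\mathbb P^3$ at these points. Let $W^\flat$ be obtained from $\widetilde W$ by flipping only $\ell_{17},\dots,\ell_{67}$. Then $W^\flat\to Y$ is a $\mathbb P^1$-bundle with section $D_7$. For $j\le6$, $D_j$ is the preimage of the exceptional plane over $q_j$.

This is a local toric statement. Near $q_j$, the bundle $\operatorname{Bl}_{p_7}\mathbb P^4\to\mathbb P^3$ is $\mathbb A^3\times\mathbb P^1$, with rays $e_1,e_2,e_3,\pm u$. Blowing up $p_j$ adds the ray $v=e_1+e_2+e_3+u$. After the flip, the maximal cones are $\langle e_\alpha,e_\beta,v,\pm u\rangle$. They define a $\mathbb P^1$-bundle over $\operatorname{Bl}_0\mathbb A^3$.

**The divisor $T_7$.** Projection from $p_7$ maps $A$ birationally onto a smooth quadric surface, on which the $q_j$ are general. Its transform $B\subset Y$ is a del Pezzo surface of degree two. Since $-K_Y=2B$, the class $B|_B=-K_B$ is ample.

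The remaining flipping curves map to the transforms of the lines $q_iq_j$ and of the twisted cubic through the $q_j$. These have degree zero on $B$. They cannot lie in $B$, so they are disjoint from it.

The preimage $T\subset W^\flat$ of $B$ is therefore also a smooth divisor in $W$. It contains $S$ as a divisor of degree one on the fibres of $\pi\colon T\to B$. Its transform $T_7\subset X$ is isomorphic to $T$ and has class $G-D_7$.

Let $r,s,\varepsilon_1,\dots,\varepsilon_6\in\operatorname{Pic}B$ be the two rulings and the exceptional curves, and put $\varepsilon=\sum\varepsilon_j$. We omit $\pi^*$ from the notation. The section $d=D_7|_T$ has normal class
$$\nu=-r-s+\varepsilon.$$
Indeed, $D_7$ has normal bundle $\mathcal O(-1)$ before the six flips, and each flip adds the corresponding exceptional plane to the normal class.

The intersection $S\cap D_7$ is a reduced line on the quadric, missing the $q_j$. Name the rulings so that its class is $s$. Then $S\sim d+s-\nu$ on $T$. It follows that
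$$T_7|_{T_7}=(2r+2s-\varepsilon)-S=r-d,\qquad G|_{T_7}=r.\tag{5}$$
So $T_7$ satisfies the hypotheses of Lemma 5.1. By symmetry, so does the divisor $T_6\sim G-D_6$ obtained by projecting from $p_6$. Let $\varphi\colon X\to X'$ be the contraction of $T_6$. Then $X'$ is Fano.

**The second contraction.** By (5), $T_6|_{T_7}=r-\varepsilon_6$. This is the class of a $(-1)$-curve $C\subset B$. Hence $T_6\cap T_7=\pi^{-1}(C)$ as schemes. By symmetry, this surface is also ruled by fibres of $T_6$. The two rulings have different degrees on $T_6$, so the surface is $\mathbb P^1\times\mathbb P^1$.

Put $T_7'=\varphi(T_7)$. Since $T_7$ has degree zero on the fibres of $T_6$, we have $T_7=\varphi^*T_7'$. So $T_7'$ cuts the centre of $\varphi$ in a smooth reduced curve, and $T_7'$ is smooth.

Let $B\to B'$ be the contraction of $C$; then $B'$ is a smooth cubic surface. The map $T_7\to B'$ is constant on the fibres of $\varphi$, so it descends to $T_7'\to B'$.

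Set-theoretically, each fibre of this map is the isomorphic image of a fibre of $\pi$, and $T_7'$ has degree $-1$ on it. The map is flat, being equidimensional between smooth varieties. Constancy of the degree then shows that all its fibres are reduced. So $T_7'\to B'$ is a $\mathbb P^1$-bundle, and
$$T_7=T_7'\times_{B'}B.\tag{6}$$
Lemma 5.1 now gives $X'\to X''$, with $X''$ Fano. ∎

## 6. Invariants: proof of Theorem C

Let $V\to V'$ be the blow-up of a smooth surface $\Sigma$, with $V,V'$ Fano fourfolds. Let $\mathcal N$ be the normal bundle of $\Sigma$, and put $L=-K_{V'}|_\Sigma$. The standard formulas [CS, §2.1] and Kodaira vanishing give
$$K_V^4=K_{V'}^4-3L^2+2K_\Sigma\cdot L+c_2(\mathcal N)-K_\Sigma^2,$$
$$h^0(-K_V)=h^0(-K_{V'})-\chi(\Sigma,L).$$
The blow-up increases $b_4$ by $b_2(\Sigma)$, and $h^{3,1}$ by $h^{2,0}(\Sigma)$. The data are as follows.

| Centre | $L^2$ | $-K_\Sigma\cdot L$ | $K_\Sigma^2$ | $c_2(\mathcal N)$ | $\chi(L)$ | $b_2$ |
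|---|---|---|---|---|---|---|
| $S$, type (a) | $75-9k$ | $25-3k$ | $8-k$ | $9-k$ | $51-6k$ | $k+2$ |
| $S$, type (c) | $150-18k$ | $0$ | $0$ | $36-4k$ | $77-9k$ | $22$ |
| of $X\to X'$ | $6$ | $4$ | $2$ | $1$ | $6$ | $8$ |
| of $X'\to X''$ | $7$ | $5$ | $3$ | $1$ | $7$ | $7$ |

The first two rows can be computed on $\widetilde W$, because $\widetilde A$ misses the flipping curves. There $L=(5H-3\sum D_i)|_{\widetilde A}$, and $c_2(\mathcal N)=(\deg A)^2-km^2$, where $m$ is the multiplicity of $A$ at the $p_i$.

By symmetry, the third row can be computed on $T_7$. By (5), its tautological class is $\zeta=d-r$. The relation $d(d-\nu)=0$ becomes $(\zeta+r)(\zeta+r-\nu)=0$. Hence
$$c_1(\mathcal N)=2r-\nu,\qquad c_2(\mathcal N)=r\cdot(r-\nu)=1,\qquad L=5r+3s-2\varepsilon.$$
By (6), the normal bundle in the fourth row pulls back to this same bundle on $B$. Its class $L$ therefore pulls back to $5r+3s-2\varepsilon+(r-\varepsilon_6)$.

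Together with (2), these data give the table in Theorem C.

A product of del Pezzo surfaces of degrees $d_1,d_2\le9$ with $\rho\le9$ has $d_1+d_2=20-\rho\ge11$. So its degree is $6d_1d_2\ge108$. All degrees in Theorem C are smaller.

Finally, $\rho$ and $K^4$ are deformation invariants. They distinguish the first five rows from one another and from the ten families in the introduction. ∎

## 7. Remarks on the sextic case

These remarks are not used in the proofs.

**Comparison with [CS].** The fourfolds of type (c) satisfy the hypotheses of [CS, Theorem 1.11]. As in Section 5, projection from $p_k$ gives
$$X\dashrightarrow\operatorname{Bl}_SW^\flat\to\operatorname{Bl}_{k-1\text{ points}}\mathbb P^3.$$
This is a rational contraction of relative Picard number two, with only finitely many two-dimensional fibres. Since $h^{3,1}=1$, these fourfolds do not fall under the scroll or cone cases of that theorem.

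The sextic in the known example with $k=5$ is cut out by a quadric and a cubic that is singular at all the $p_i$ [C25, §11.2]. In our notation, a cubic $c+lq$ is singular at all the $p_i$ exactly when $P_1,\dots,P_k$ lie on the hyperplane $x_0=l$. Such a hyperplane exists for $k\le5$, but not for general points when $k\ge6$. This may explain the discrepancy, but I have not identified the step of [CS] at which it arises.

**An independent check.** The quotient $\mathcal M=(\mathbb P^1)^8/\!/\mathrm{SL}_2\subset\mathbb P^{13}$ is a fivefold of degree $40$, with $35$ singular points and $\omega_{\mathcal M}=\mathcal O(-2)$ [HMSV]. Its class group has rank $8$. By the Lefschetz theorem for class groups [RS], a general hyperplane section is a smooth Fano fourfold with
$$\rho=8,\qquad K^4=40,\qquad h^0(-K)=13.$$
By Kumar [K], $\mathcal M$ is the birational image of $\mathbb P^5$ under the cubics singular at seven general points. Its hyperplane sections are thus models of the cubics $Z$ of Section 4 with $k=6$, and their invariants agree with Theorem C.
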